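\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\step}[1]{\par\vspace{3mm}\noindent\textbf{#1}\par\vspace{3mm}}

\begin{document}

\title{Gaussian mixing measures for linear operators and cotype 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On Banach spaces of cotype 2, the operators that admit an ergodic or a strongly mixing Gaussian measure with full support are characterized by their unimodular eigenvectors. We prove that cotype 2 is also necessary for this characterization on spaces with an unconditional basis, on Banach lattices and on all spaces $\ell^2(Y)$. If such a space fails cotype 2, it supports a strongly mixing operator without eigenvalues. We also determine all the separable Banach spaces that support a Gaussian ergodic operator with totally disconnected spectrum and no eigenvalues.
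\end{abstract}

\section{Introduction}

Let $T$ be an operator on a separable complex Banach space $X$. A Borel probability measure $\mu$ on $X$ is \emph{Gaussian} if every $x^*\in X^*$ is a symmetric complex Gaussian variable under $\mu$. One says that $T$ is \emph{strongly mixing in the Gaussian sense} if it preserves a Gaussian measure $\mu$ with full support such that
$$
\mu(A\cap T^{-n}B)\longrightarrow\mu(A)\mu(B)\qquad\mbox{for all Borel sets } A,B\subset X.
$$
Ergodicity and weak mixing in the Gaussian sense are defined likewise. Each of these properties implies frequent hypercyclicity. Background can be found in \cite[Chapters 5 and 6]{BMbook}.

Such measures are closely tied to the \emph{$\T$-eigenvectors} of $T$, that is, those whose eigenvalue has modulus one. They are \emph{perfectly spanning} if $\bigcup_{\lambda\in\T\setminus N}\ker(T-\lambda)$ spans a dense subspace for each countable set $N$. They are \emph{$\mathcal U_0$-perfectly spanning} if this holds for each Borel set $N$ that is null for all \emph{Rajchman measures}, the measures on $\T$ whose Fourier coefficients tend to $0$. The work of Flytzanis \cite{Fly}, Bayart and Grivaux \cite{BG06,BG07}, and Bayart and Matheron \cite{BM} led to the following results (see \cite[Theorem 4.1]{BG07} and \cite[Theorem 1.1]{BM}).
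\begin{itemize}
\item[(W)] If the $\T$-eigenvectors are perfectly spanning, then $T$ is weakly mixing in the Gaussian sense. Conversely, if $X$ has cotype 2 and $T$ is ergodic in the Gaussian sense, then they are perfectly spanning.
\item[(S)] If the $\T$-eigenvectors are $\mathcal U_0$-perfectly spanning, then $T$ is strongly mixing in the Gaussian sense. The converse holds if $X$ has cotype 2.
\end{itemize}

The geometric assumptions once needed for the direct implications were removed in \cite{BM}. This left the problem of deciding on which spaces the converses hold, and in particular whether cotype 2 is the right hypothesis. Some hypothesis is needed, since there is an operator without eigenvalues on $C_0([0,2\pi])$ that is strongly mixing for the Wiener measure \cite[Example 4.2]{BG07}. On the other hand, the converses hold for unilateral weighted shifts on $\ell^p$ even when $2<p<\infty$, by a theorem of Bayart and Ruzsa \cite{BR} (see \cite[Section 1]{BM}). We have found no counterexample in the literature on a space of finite cotype.

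We show that cotype 2 is exactly the right hypothesis among spaces with an unconditional basis and among Banach lattices, and that an arbitrary separable space $Y$ has cotype 2 if and only if the converses hold on $\ell^2(Y)$. For these spaces, any failure of cotype 2 produces a strongly mixing operator with no eigenvalue at all. For ergodic operators with totally disconnected spectrum we obtain a necessary and sufficient condition that applies to every separable Banach space. Finally, we give a space without cotype 2 on which the converse in (W) holds non-vacuously, so some structure of the space has to be assumed.

Throughout the paper, Banach spaces are complex, separable and non-zero, and $g_i$, $g_u$ denote independent standard complex Gaussian variables.

\section{Invariant Gaussian measures without eigenvalues}

Let $C_2(X)\in[0,\infty]$ be the least constant $C$ such that
$$
\Big(\sum_i\|x_i\|^2\Big)^{1/2}\leq C\,\E\Big\|\sum_i g_ix_i\Big\|
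$$
for all finite families in $X$. The space has \emph{cotype 2} if $C_2(X)<\infty$; this agrees with the definition by Rademacher sums \cite[Chapter 12]{DJT}. A sequence $(X_n)_n$ of closed subspaces is an \emph{unconditional Schauder decomposition} of $X$ if each $x\in X$ has a unique expansion $x=\sum_nP_nx$ with $P_nx\in X_n$, and this expansion converges unconditionally.

Our plan is to model $T$ on multiplication by a unimodular function $z$ on $L^2(\Omega)$, where $\Omega$ is the Cantor set. An operator $K:L^2(\Omega)\to X$ will send the Haar functions $h_u$ to the vectors $y_u$ of a biorthogonal system, and $\mu$ will be the distribution of $\sum_ug_uy_u$. The only possible eigenvectors are the formal series $\sum_uh_u(\omega)y_u$, $\omega\in\Omega$. The failure of cotype 2 lets us make all of them diverge while the Gaussian series converges.

Three ingredients come from earlier work. The intertwining method for Gaussian measures is that of \cite{Fly,BG07}. Nuclear perturbations of a diagonal operator with entries in a thin Cantor set were used by de la Rosa, Frerick, Grivaux and Peris \cite{DFGP}, in their case to produce eigenvectors. Modifying a Rajchman measure on one small piece at a time is a classical device in the theory of sets of uniqueness \cite{KL}.

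\begin{theorem}\label{main}
Suppose that $X$ has an unconditional Schauder decomposition $(X_n)_{n\in\N}$ in which no $X_n$ has cotype 2. Then there is an invertible operator on $X$ which is strongly mixing in the Gaussian sense and has no eigenvalues.
\end{theorem}

\begin{proof}
After renorming, we may assume that $\|\sum_n\lambda_nP_nx\|\leq\sup_n|\lambda_n|\,\|x\|$ for all bounded scalar sequences $(\lambda_n)_n$.

\step{1.-The model space $(\Omega,m)$.}

Let $\Omega=\{0,1\}^\N$ with the uniform product measure $m$, and let $W$ be the set of finite binary words. We write $|u|$ for the length of $u$, $s\preceq u$ if $s$ is a prefix of $u$, $[u]\subset\Omega$ for the cylinder of $u$, and $\omega|n=(\omega_1,\dots,\omega_n)$. For $N>|s|$, the set
$$
Z(s,N)=\{u\in W \ ; \ s\preceq u,\ |u|<N\}
$$
has $2^{N-|s|}-1$ elements. Let $I=W\cup\{*\}$, with $|*|=0$ and $[*]=\Omega$. The Haar functions
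$$
h_*=1,\qquad h_u=2^{|u|/2}(1_{[u0]}-1_{[u1]})\quad(u\in W)
$$
form an orthonormal basis of $L^2(m)$.

Fix $r=2/17$. A \emph{scale} is a family $(t_u)_{u\in W}$ of positive numbers with $t_\emptyset\leq1$ and $t_{u0},t_{u1}\leq rt_u$. We put $t_*=1$. A scale defines the functions
$$
\theta(\omega)=\sum_{n\geq0}t_{\omega|n}\,\omega_{n+1}\in[0,2],\qquad z(\omega)=e^{i\theta(\omega)}.
$$
If $u$ is the longest common prefix of $\omega\neq\omega'$, then $t_u/2\leq|\theta(\omega)-\theta(\omega')|\leq2t_u$. Thus $z$ is continuous and injective, and its distribution $\sigma=m\circ z^{-1}$ has no atoms.

Let $\A$ be the set of functions $f:\Omega\to\C$ for which there is a constant $C_f$ with
$$
|f(\omega)-f(\omega')|\leq C_ft_u\qquad(u\in W,\ \omega,\omega'\in[u]).
$$
It is an algebra of continuous functions which contains $z$ and the locally constant functions. If $f\in\A$ has no zeros, then $1/f\in\A$.

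\step{2.-The failure of cotype 2.}

Let $Y$ be a Banach space without cotype 2 and $Y_0$ a dense subspace, and let $s\in W$ and $R>0$. We claim that there is a finitely supported family $(w_u)_{u\succeq s}$ in $Y_0$ with
\begin{equation}\label{witness}
\E\Big\|\sum_ug_uw_u\Big\|<4^{-|s|}\quad\mbox{and}\quad\Big\|\sum_uh_u(\omega)w_u\Big\|>R\ \mbox{ for all }\omega\in[s].
\end{equation}
Indeed, choose non-zero $x_1,\dots,x_k\in Y_0$ with $\sum_i\|x_i\|^2=1$ and $4R\,\E\|\sum_ig_ix_i\|<4^{-|s|}$. For $d$ large there are positive integers $n_i\leq4\cdot2^d\|x_i\|^2$ with $\sum_in_i=2^d$. Divide the $2^d$ words $u\succeq s$ of length $|s|+d$ into groups of sizes $n_1,\dots,n_k$. Set $w_u=4Rn_i^{-1/2}x_i$ on the $i$-th group, and $w_u=0$ for words of any other length. Then $\sum_ug_uw_u$ has the same distribution as $4R\sum_ig_ix_i$. For $\omega\in[s]$, the second sum in \eqref{witness} has exactly one non-zero term, whose norm is at least $2^{d/2}\,4Rn_i^{-1/2}\|x_i\|\geq2R$. This proves the claim.

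We will also use the following observation. Suppose that $(w_u)$ is supported in $Z(s,N)$ and lies in a subspace $E$ of dimension $2^{N-|s|}-1$. Then an arbitrarily small perturbation turns $(w_u)_{u\in Z(s,N)}$ into a basis of $E$. In fact, if $(b_u)$ is any basis of $E$, so is $(w_u+\eta b_u)$ for all but finitely many scalars $\eta$.

\step{3.-A biorthogonal system in $X$.}

Every infinite dimensional separable Banach space $Y$ has a biorthogonal system $(f_k,f_k^*)_{k\geq0}$ such that $\spa\{f_k\}$ is dense, $\spa\{f_k^*\}$ is $1$-norming, $\|f_k\|=1$ and $\|f_k^*\|\leq k+3$.

To see this, recall Markushevich's construction \cite[Section 1.f]{LT1}. It adds one pair at a time to a finite biorthogonal system, so as to bring into the spans a given dense sequence of vectors and a given $1$-norming sequence of functionals. After each step we insert an extra pair. Let $F$ be the span of the vectors already chosen, and take finitely many norm-one functionals $\phi_j$ with $\max_j|\phi_j(y)|\geq\|y\|/2$ on $F$. Pick a unit vector $f$ annihilated by the $\phi_j$ and by the functionals already chosen. Then
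$$
\|f-y\|\geq\max(\|y\|/2,\,1-\|y\|)\geq1/3\qquad(y\in F),
$$
so $f$ has a biorthogonal functional of norm at most $3$. At the end we normalize the vectors and reorder the system, placing in position $k$ the first unused pair whose functional has norm at most $k+3$. Such a pair always exists, and every pair is eventually used.

We index the given decomposition as $(X_q)_{q\in Q}$, where $Q\subset\Omega$ is the set of eventually zero sequences. Let $q_u=u000\ldots$ for $u\in W$, and $q_*=000\ldots$\,. For each $q\in Q$, list the indices $u\in I$ with $q_u=q$ by increasing length, with $*$ first when it occurs. Attach to them, in this order, the pairs of a system of $X_q$ as above, and extend the functionals to $X$ by composing with $P_q$. This gives a biorthogonal system $(e_u,e_u^*)_{u\in I}$ whose vectors span a dense subspace of $X$, whose functionals separate points, and which satisfies
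\begin{equation}\label{basis}
e_u\in X_{q_u},\qquad\|e_u\|=1,\qquad\|e_u^*\|\leq|u|+4.
\end{equation}

Given $s\in W$, apply Step 2 with $Y=X_{q_{s1}}$, $Y_0=\spa\{e_{s10^k} \ ; \ k\geq0\}$ and $R=|s|+1$. The second sum in \eqref{witness} takes finitely many values on $[s]$. For each of them, choose a functional of norm at most one in $\spa\{e^*_{s10^k} \ ; \ k\geq0\}$ whose modulus at that value exceeds $R$. Take $N(s)$ so large that $Z_s=Z(s,N(s))$ contains the support of $(w_u)$ and all the indices occurring in these vectors and functionals. After a small perturbation we obtain a basis $(w^s_u)_{u\in Z_s}$ of $\spa\{e_u \ ; \ u\in Z_s\}$ such that
\begin{equation}\label{small}
\E\Big\|\sum_{u\in Z_s}g_uw^s_u\Big\|<4^{-|s|},
\end{equation}
and such that for each $\omega\in[s]$ there is $x^*\in\spa\{e_u^* \ ; \ u\in Z_s\}$ with
\begin{equation}\label{large}
\|x^*\|\leq1,\qquad\Big|x^*\Big(\sum_{u\in Z_s}h_u(\omega)w_u^s\Big)\Big|>|s|.
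\end{equation}
Let $(w_u^{s*})_{u\in Z_s}$ be the biorthogonal basis of $\spa\{e_u^* \ ; \ u\in Z_s\}$. Let $M_s\geq1$ be an upper bound for all the norms $\|w_u^s\|$ and $\|w_u^{s*}\|$, and set
$$
\varepsilon_s=\frac{4^{-|s|}}{|Z_s|\,M_s^2}.
$$

\step{4.-The choice of the scale.}

We now find a scale and a set $S\subset W$ with the following properties:
\begin{itemize}
\item[(a)] the sets $Z_s$, $s\in S$, are pairwise disjoint, and $t_s\leq\varepsilon_s$ for $s\in S$;
\item[(b)] every $\omega\in\Omega$ has infinitely many prefixes in $S$;
\item[(c)] the function $\varphi(\xi)=\int e^{i\xi\theta}\,dm$ belongs to $C_0(\R)$, so $\sigma$ is a Rajchman measure.
\end{itemize}
Start with $S=\emptyset$ and $t_u=r^{|u|}$. The corresponding function $\varphi_0$ has modulus $\prod_{n\geq0}|\cos(r^n\xi/2)|$. By Salem's theorem \cite[Chapter IV]{Sal}, for $0<r<1/2$ this product tends to $0$ at infinity unless $1/r$ is a Pisot number. Since $17/2$ is not an algebraic integer, $\varphi_0\in C_0(\R)$. It follows that $\varphi\in C_0(\R)$ for every scale such that $t_{u0}=t_{u1}=rt_u$ for all long enough $u$, because $\varphi$ is then a finite linear combination of functions $e^{ic\xi}\varphi_0(t_u\xi)$ with $c\in\R$.

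Suppose that we have such a scale and a finite set $S$ satisfying (a). Let $p\in W$, and let $n>|p|$ be at least as large as every $N(s)$, $s\in S$. A \emph{contraction of $p$ at level $n$} adds to $S$ all the words $s\succeq p$ of length $n$, and multiplies every $t_u$ with $u\succeq p$ and $|u|\geq n$ by one constant in $]0,1[$, chosen so that $t_s\leq\varepsilon_s$ for the new words. The result is a scale of the same kind, and (a) still holds. The function $\theta$ changes only on $[p]$, and by at most $2r^n$. Hence the increment $\Delta$ of $\varphi$ satisfies
\begin{equation}\label{increment}
\Delta\in C_0(\R),\qquad|\Delta(\xi)|\leq2^{1-|p|}\min(1,r^n|\xi|).
\end{equation}

In round $k=1,2,\dots$ we contract successively the $2^k$ words of length $k$. Let $\Delta_1,\dots,\Delta_{2^k}$ be the increments, and put $R_0=0$. By \eqref{increment}, we can take the $j$-th level so large that $|\Delta_j(\xi)|\leq4^{-k}$ for $|\xi|\leq R_{j-1}$, and then find $R_j>R_{j-1}$ such that $|\Delta_j(\xi)|\leq4^{-k}$ for $|\xi|\geq R_j$. At any given $\xi$, at most one increment has modulus greater than $4^{-k}$. Therefore
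\begin{equation}\label{round}
\Big\|\sum_{j=1}^{2^k}\Delta_j\Big\|_\infty\leq2^{1-k}+2^k4^{-k}=3\cdot2^{-k}.
\end{equation}
The levels increase strictly, so each $t_u$ is changed only finitely often. We get a limit scale, and the functions $\theta$ converge uniformly to the one it defines. Properties (a) and (b) hold by construction, and (c) follows from \eqref{round}.

\step{5.-The operators $K$ and $T$.}

Call $u\in I$ \emph{regular} if it lies in no $Z_s$ with $s\in S$, and define
$$
(y_u,y_u^*)=\begin{cases}(4^{-|u|}e_u,\,4^{|u|}e_u^*)&\mbox{if $u$ is regular},\\ (w_u^s,\,w_u^{s*})&\mbox{if } u\in Z_s,\ s\in S.\end{cases}
$$
This family has four properties.
\begin{itemize}
\item[(A)] It is biorthogonal, $\spa\{y_u\}$ is dense in $X$, and the $y_u^*$ separate points.
\item[(B)] There is a partition of $I$ into finite sets $B_j$ with $\sum_j\E\|\sum_{u\in B_j}g_uy_u\|<\infty$.
\item[(C)] For all $\omega\in\Omega$ and $R>0$ there are a finite set $Z\subset I$ and $x^*\in\spa\{y_u^* \ ; \ u\in Z\}$ with $\|x^*\|\leq1$ and $|x^*(\sum_{u\in Z}h_u(\omega)y_u)|>R$.
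\item[(D)] $\sum_{u\in I}t_u\|y_u^*\|<\infty$.
\end{itemize}
Property (A) holds because we have only changed bases within disjoint finite blocks. For (B) use \eqref{small}, taking as $B_j$ the sets $Z_s$, $s\in S$, and the regular singletons. Property (C) follows from \eqref{large} and (b). In (D), the regular indices contribute at most $4+\sum_{n\geq0}(8r)^n(n+4)<\infty$ by \eqref{basis}, and the other indices at most
\begin{equation}\label{special}
\sum_{s\in S}|Z_s|\,t_sM_s^2\leq\sum_{s\in W}4^{-|s|}=2.
\end{equation}

If $\|x^*\|\leq1$, then $(\sum_{u\in B_j}|x^*(y_u)|^2)^{1/2}\leq2\,\E\|\sum_{u\in B_j}g_uy_u\|$. By (B), there is therefore a bounded operator $K:L^2(m)\to X$ with $Kh_u=y_u$. It has dense range by (A).

Given $f\in\A$, let $D_fx=\sum_{q\in Q}f(q)P_qx$, and consider the vectors
$$
d_u=K(fh_u)-D_fy_u=K\big((f-f(q_u))h_u\big)+\big(f(q_u)-D_f\big)y_u.
$$
The first term on the right has norm at most $C_f\|K\|t_u$. The second one is $0$ if $u$ is regular. If $u\in Z_s$ with $s\in S$, then $q_u\in[s]$ and $y_u$ lies in the span of the $X_q$ with $q\in[s]$, so the second term has norm at most $C_ft_sM_s$. Now (D) and \eqref{special} give $\sum_u\|y_u^*\|\,\|d_u\|<\infty$. Thus
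$$
T_fx=D_fx+\sum_{u\in I}y_u^*(x)\,d_u
$$
defines a bounded operator. It satisfies $T_fKh=K(fh)$ for the Haar functions, and so for all $h\in L^2(m)$. We set $T=T_z$, so that
\begin{equation}\label{intertwine}
TKh=K(zh)\qquad(h\in L^2(m)).
\end{equation}
Since $K$ has dense range, $T_{1/z}$ is the inverse of $T$.

The two remaining steps use only (A)--(D) and \eqref{intertwine}, together with (c) for strong mixing.

\step{6.-The measure $\mu$.}

By (B), the series $\sum_j\sum_{u\in B_j}g_uy_u$ converges almost surely. Its distribution $\mu$ is Gaussian. Let $x\in\spa\{y_u\}$ and $\varepsilon>0$. For $l$ large, the sum over $j\leq l$ is within $\varepsilon$ of $x$ with positive probability, and the sum over $j>l$ has norm less than $\varepsilon$ with probability at least $1/2$. These events are independent, so $\mu$ has full support.

For $x^*\in X^*$, let $f_{x^*}\in L^2(m)$ be given by $x^*(Kh)=\int f_{x^*}h\,dm$, and let $\chi_{x^*}=\exp(i\operatorname{Re}x^*)$. The variance of $x^*$ under $\mu$ is $\sum_u|x^*(y_u)|^2=\|f_{x^*}\|_2^2$, and $f_{T^*x^*}=zf_{x^*}$ by \eqref{intertwine}. Consequently,
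\begin{equation}\label{correlation}
\int\chi_{x^*}\cdot(\chi_{y^*}\circ T^n)\,d\mu=\exp\Big(-\frac14\|f_{x^*}+z^nf_{y^*}\|_2^2\Big)\qquad(x^*,y^*\in X^*).
\end{equation}
The case $x^*=0$ shows that $\mu$ is $T$-invariant. The numbers $\int z^nf_{y^*}\overline{f_{x^*}}\,dm$ are Fourier coefficients of a measure that is absolutely continuous with respect to $\sigma$. By (c) they tend to $0$, so \eqref{correlation} tends to $\int\chi_{x^*}\,d\mu\int\chi_{y^*}\,d\mu$. As the functions $\chi_{x^*}$ span a dense subspace of $L^2(\mu)$, $T$ is strongly mixing.

Without (c), the measure $\sigma$ still has no atoms. By Wiener's lemma the same limits then hold along a set of density one, and $T$ is weakly mixing.

\step{7.-The absence of eigenvalues.}

If $f\in\A$ and $u\in W$, then $|\int fh_u\,dm|\leq C_ft_u$. By (D), the series
$$
Jf=\sum_{u\in I}\Big(\int fh_u\,dm\Big)y_u^*
$$
converges in $X^*$. Since $y_u^*(Kh)=\int hh_u\,dm$, Parseval's identity gives $(Jf)(Kh)=\int fh\,dm$ for $h\in L^2(m)$. By \eqref{intertwine}, the functionals $T^*Jf$ and $J(zf)$ agree on the range of $K$, so they are equal.

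Suppose that $Tx=\lambda x$. The linear form $\Lambda(f)=(Jf)(x)$ on $\A$ satisfies
$$
\Lambda((z-\lambda)f)=0\quad(f\in\A),\qquad\Lambda(h_u)=y_u^*(x)\quad(u\in I).
$$
If $\lambda\notin z([u])$, then $1_{[u]}\in(z-\lambda)\A$, and hence $\Lambda(1_{[u]})=0$. Because $z$ is injective, there is $\omega\in\Omega$ such that $\Lambda(1_{[u]})=0$ whenever $\omega\notin[u]$. Put $c=\Lambda(1)$. Then $\Lambda(f)=cf(\omega)$ for every locally constant $f$. In particular,
$$
y_u^*(x)=c\,h_u(\omega)\qquad(u\in I).
$$
Given $R>0$, take $Z$ and $x^*$ as in (C). We have $x^*=\sum_{u\in Z}x^*(y_u)y_u^*$, so
$$
\|x\|\geq|x^*(x)|=|c|\,\Big|x^*\Big(\sum_{u\in Z}h_u(\omega)y_u\Big)\Big|\geq|c|R.
$$
It follows that $c=0$, and then $x=0$ by (A).
\end{proof}

Unconditionality was needed only to construct $T$ with a scale that satisfies (c). For weak mixing we can replace it by a condition that is also necessary when the spectrum is totally disconnected. Let us say that $X$ \emph{splits without cotype 2} if it has closed subspaces $(X_s)_{s\in W}$, none of cotype 2, such that $X_\emptyset=X$ and $X_s=X_{s0}\oplus X_{s1}$ for every $s$. No bound on the projections is required.

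\begin{theorem}\label{split}
For a Banach space $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ splits without cotype 2;
\item[(ii)] some operator on $X$ with totally disconnected spectrum and no eigenvalues is ergodic in the Gaussian sense.
\end{itemize}
\end{theorem}

\begin{proof}
Let $T$ be as in (ii), with measure $\mu$. It is frequently hypercyclic, so its spectrum has no isolated points by a theorem of Shkarin \cite{Shk}. The spectrum is thus homeomorphic to $\Omega$. Let $X_s\neq\{0\}$ be the range of the Riesz projection that corresponds to $[s]$. The image of $\mu$ under this projection is a Gaussian measure with full support in $X_s$, and it is ergodic for $T|_{X_s}$. Since $T|_{X_s}$ has no eigenvalues, $X_s$ fails cotype 2 by (W). This gives (i).

For the converse, we first note that property (i) passes to closed subspaces of finite codimension. Indeed, two closed subspaces of the same finite codimension in a Banach space are isomorphic. So a closed subspace of codimension $d$ in $X_s$ fails cotype 2 and is isomorphic to the direct sum of $X_{s1}$ and a closed subspace of codimension $d$ in $X_{s0}$, and this can be iterated.

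Assume (i). We construct integers $0=n_0<n_1<\dots$ and decompositions
\begin{equation}\label{stage}
X=F_k\oplus\bigoplus_{|s|=n_k}G_s,
\end{equation}
where each $G_s$ is closed and splits without cotype 2, and $F_k$ has a basis $(y_u)_{u\in I_k}$ indexed by $I_k=\{*\}\cup\{u\in W \ ; \ |u|<n_k\}$. Fix a dense sequence $(a_k)_{k\geq0}$ in $X$ and a sequence $(a_k^*)_{k\geq0}$ in $X^*$ that separates points. To begin, take any $y_*\neq0$ and a closed complement $G_\emptyset$ of $\C y_*$.

Suppose that \eqref{stage} is given. Apply Step 2 to each $G_s$, $|s|=n_k$, with $R$ so large that the finitely many vectors
$$
V(\omega)=\sum_{u\in I_k}h_u(\omega)y_u+\sum_{u\succeq\omega|n_k}h_u(\omega)w_u\qquad(\omega\in\Omega)
$$
all have norm greater than $k$. Choose a norm-one norming functional for each of them. Let $H_s\subset G_s$ be the subspace on which these functionals and $a_k^*$ vanish.

For $n_{k+1}$ large enough, the family $(w_u)_{u\succeq s}$ is supported in $Z(s,n_{k+1})$ for each $s$, and there is a subspace $E_s\subset G_s$ of dimension $2^{n_{k+1}-n_k}-1$ which contains this family and the $G_s$-component of $a_k$, and which satisfies $E_s+H_s=G_s$. Let $G_s'$ be a closed complement of $E_s\cap H_s$ in $H_s$. Then $G_s=E_s\oplus G_s'$, and $G_s'$ splits without cotype 2. Hence $G_s'$ is a direct sum of spaces $G_v$ with the same property, indexed by the words $v\succeq s$ of length $n_{k+1}$.

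Perturb $(w_u)$ into a basis $(y_u)_{u\in Z(s,n_{k+1})}$ of $E_s$. We take the perturbation so small that the first inequality in \eqref{witness} persists, and that the norming functionals still have modulus greater than $k$ at the perturbed vectors $V(\omega)$. Setting $F_{k+1}=F_k\oplus\bigoplus_sE_s$ completes the induction.

For $u\in I_k$, let $y_u^*$ be the coordinate functional of $y_u$ that vanishes on all $G_s$ with $|s|=n_k$. It does not depend on $k$. The functional $a_k^*$ and the norming functionals above vanish on all $G_v$ with $|v|=n_{k+1}$, so they lie in $\spa\{y_u^* \ ; \ u\in I_{k+1}\}$. Also $a_k\in F_{k+1}$. This proves (A) and (C). Property (B) holds for the partition formed by $\{*\}$ and the sets $Z(s,n_{k+1})$, $|s|=n_k$, $k\geq0$. In particular $K$ is defined as in Step 5.

Given $v\in W$, take $k$ with $n_k\geq|v|$. The operator $K$ maps the functions that are constant on cylinders of length $n_k$ bijectively onto $F_k$. Define $\Pi_v$ on $F_k$ by $\Pi_vKh=K(1_{[v]}h)$. On $G_s$, $|s|=n_k$, let $\Pi_v$ be the identity if $s\succeq v$, and $0$ otherwise. By \eqref{stage}, $\Pi_v$ is bounded on $X$. Since $y_u\in G_s$ whenever $u\succeq s$, the identity $\Pi_vKh=K(1_{[v]}h)$ holds for all Haar functions, and so for all $h\in L^2(m)$.

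Choose a scale with $t_u(\|\Pi_{u1}\|+\|y_u^*\|)\leq4^{-|u|}$ for $u\in W$. Then (D) holds. As $\theta=\sum_{u\in W}t_u1_{[u1]}$, the operator
$$
T=\exp\Big(i\sum_{u\in W}t_u\Pi_{u1}\Big)
$$
satisfies \eqref{intertwine}. By Steps 6 and 7, it is weakly mixing in the Gaussian sense and has no eigenvalues.

Finally, the $\Pi_v$ are commuting projections, $\Pi_\emptyset$ is the identity, and $\Pi_v=\Pi_{v0}+\Pi_{v1}$. Each character of the Banach algebra they generate is therefore given by $\Pi_v\mapsto1_{[v]}(\omega)$ for some $\omega\in\Omega$, and its value at $T$ is $z(\omega)$. Hence the spectrum of $T$ lies in the Cantor set $z(\Omega)$.
\end{proof}

In particular, a space isomorphic to its square has cotype 2 if and only if the converse in (W) holds on it. Theorem \ref{main} settles both converses for the following classes, the first of which contains all spaces with an unconditional basis.

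\begin{corollary}\label{char}
Let $X$ be a space with an unconditional decomposition into finite dimensional subspaces, or a Banach lattice, or a space $\ell^p(Y)$ with $1\leq p<\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ has cotype 2;
\item[(ii)] every operator on $X$ that is ergodic in the Gaussian sense has perfectly spanning $\T$-eigenvectors;
\item[(iii)] every operator on $X$ that is strongly mixing in the Gaussian sense has $\mathcal U_0$-perfectly spanning $\T$-eigenvectors;
\item[(iv)] every operator on $X$ that is strongly mixing in the Gaussian sense has an eigenvalue.
\end{itemize}
\end{corollary}

\begin{proof}
By (W) and (S), (i) implies (ii) and (iii), and each of these implies (iv). Suppose that $X$ fails cotype 2. It is enough to find an unconditional Schauder decomposition with $C_2(X_n)\to\infty$, infinite values being allowed. Indeed, after grouping the indices into infinitely many infinite sets, we can then apply Theorem \ref{main}.

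In the first case, every tail of the given decomposition has finite codimension and so fails cotype 2. By density, there are consecutive finite blocks whose constants tend to infinity. In the third case, $X$ is isomorphic to $\ell^p(X)$.

Let $X$ be a Banach lattice. If it contains $c_0$, then this copy is complemented by Sobczyk's theorem, and we use that $c_0$ is isomorphic to $c_0(c_0)$. Otherwise $X$ is order continuous, and its closed ideals are projection bands \cite[Section 2.4]{MN}. We claim that, given a band $B$ without cotype 2 and $M>0$, there is a band decomposition $B=B'\oplus B''$ with $C_2(B')>M$ and $C_2(B'')=\infty$.

Suppose not. Then every band of cotype 2 in $B$ has constant at most $M$, because its complement in $B$ fails cotype 2. These bands form a directed family, so the closure of their union is a band $B_1$ of cotype 2. Its complement in $B$ is infinite dimensional, and is thus the sum of two non-zero disjoint bands $B_2$ and $B_3$. Neither has cotype 2, by the definition of $B_1$. The decomposition $B=B_2\oplus(B_1\oplus B_3)$ gives a contradiction.

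Repeated use of the claim yields pairwise disjoint bands $X_n$ with $C_2(X_n)>n$. We add to $X_1$ the disjoint complement of their union. By order continuity, we obtain an unconditional Schauder decomposition of $X$.
\end{proof}

Since $\ell^2(Y)$ has cotype 2 exactly when $Y$ does, the corollary characterizes cotype 2 for an arbitrary separable space $Y$. It also provides strongly mixing operators without eigenvalues on $c_0$, and on $\ell^p$ and $L^p$ for $2<p<\infty$. By Kwapie\'n's theorem, the same is true of every space of type 2 with an unconditional basis that is not isomorphic to a Hilbert space. One such space is the 2-convexified Tsirelson space \cite{CS}, which has cotype $q$ for every $q>2$.

\begin{remark}
The equivalence of (i) and (ii) in Corollary \ref{char} does not extend to all spaces with an unconditional Schauder decomposition. If every operator on $Y$ has countable spectrum, then (ii) holds on $X=\ell^2\oplus Y$. This applies to the complexification $Y$ of the Argyros--Haydon space \cite{AH}, on which every operator is a compact perturbation of a scalar, and which fails cotype 2 because it is an $\mathcal L_\infty$-space. Note that $X$ does support Gaussian ergodic operators, by \cite{DFGP}.
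\end{remark}

\begin{proof}
Let $T(a,y)=(Aa+By,Ca+Dy)$ be ergodic for a Gaussian measure $\mu$ with full support. Its natural extension is an ergodic stationary process $(\xi_n)_{n\in\Z}$ with marginal $\mu$ and $\xi_{n+1}=T\xi_n$. The closed span in $L^2$ of the variables $x^*(\xi_n)$ consists of Gaussian variables, and the shift is unitary on it. The shift has no eigenvector there, since by ergodicity an eigenvector would have constant modulus.

The spectral theorem, applied to the variables $x^*(\xi_0)$, now gives countably many measures $\sigma_j$ on $\T$ without atoms, and operators $R_j:X^*\to L^2(\sigma_j)$, such that
$$
(R_jT^*x^*)(\lambda)=\lambda\,(R_jx^*)(\lambda),\qquad\sum_j\|R_jx^*\|^2=\int|x^*|^2\,d\mu.
$$
Fix $j$. Since $\int\|x\|^2\,d\mu<\infty$, the restriction of $R_j$ to $(\ell^2)^*$ is Hilbert--Schmidt. Hence $R_j(a^*,0)=a^*\circ E_j$ for some $E_j\in L^2(\sigma_j;\ell^2)$. Let $F_j(\lambda)=(\lambda-D)^{-1}CE_j(\lambda)$, which is defined almost everywhere.

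Let $L\subset\T$ be compact and disjoint from the spectrum of $D$. The formula $Gy^*=R_j(0,y^*)-y^*\circ F_j$ defines a bounded operator $G:Y^*\to L^2(\sigma_j|_L)$. From $T^*(0,y^*)=(C^*y^*,D^*y^*)$ we get $GD^*=MG$, where $M$ is multiplication by $\lambda$. The spectra of $D^*$ and $M$ are disjoint, so $G=0$ by Rosenblum's theorem \cite{Ros}.

As $L$ is arbitrary, the field $V_j=(E_j,F_j)$ satisfies $R_jx^*=x^*\circ V_j$ for all $x^*\in X^*$. Testing with a separating sequence of functionals, we obtain $TV_j(\lambda)=\lambda V_j(\lambda)$ almost everywhere. Suppose that $x^*$ vanishes on $\ker(T-\lambda)$ for all but countably many $\lambda\in\T$. Then $R_jx^*=0$ for every $j$, so $x^*=0$ because $\mu$ has full support.
\end{proof}

The function $z$ in Theorem \ref{main} was adapted to the space because cotype 2 may fail arbitrarily slowly. On $L^p$ there is an explicit operator, which is even Bernoulli.

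\begin{example}
Let $2<p<\infty$, $1/2<\alpha<1-1/p$ and $v_n(t)=(1+|n|)^{-\alpha}e^{int}$, $n\in\Z$. The rule $Tv_n=v_{n+1}$ defines a bounded operator on $L^p(\T)$. Indeed, it is multiplication by $e^{it}$ composed with a Fourier multiplier of the form $1+b_n$, where $(b_n)_n\in\ell^2(\Z)$. Since $\alpha>1/2$, the series $\sum_ng_nv_n$ converges almost surely in $L^p(\T)$. Its distribution has full support, and $T$ acts on the coefficients $(g_n)_n$ as a Bernoulli shift.

Fourier coefficients are bounded, so every eigenvalue of $T$ is unimodular. After a rotation and a normalization, an eigenvector would give $f\in L^p(\T)$ with $\widehat f(n)=(1+|n|)^{-\alpha}$. The Dirichlet kernel of order $N$ has norm $O(N^{1/p})$ in $L^{p/(p-1)}(\T)$. Pairing it with $f$ yields $N^{1-\alpha}=O(N^{1/p})$, which is false. Thus $T$ has no eigenvalues.
\end{example}

One case is left undecided. We do not know whether the condition on the spectrum can be omitted in Theorem \ref{split}, that is, whether every space that supports a Gaussian ergodic operator without eigenvalues splits without cotype 2.

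\end{document}
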